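\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{thm}

\newcommand{\bE}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fu}{\mathfrak u}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\wt}{\widetilde}
\newcommand{\cKer}{\mathcal K\mathit{er}}
\newcommand{\cIm}{\mathcal I\mathit{m}}
\newcommand{\cCoker}{\mathcal C\mathit{oker}}
\newcommand{\cHom}{\mathcal H\mathit{om}}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\Soc}{Soc}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Grass}{Grass}
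\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title[Image and kernel bundles]{Image and kernel bundles via the universal elementary subalgebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Carlson, Friedlander and Pevtsova that
modules of constant radical or socle rank for a restricted Lie algebra $\fg$
determine vector bundles on the variety $\bE(r,\fg)$ of elementary subalgebras,
and that for $\fg=\Lie(G)$ rational $G$-modules determine induced bundles on
$G$-orbits. The sheaves are defined by letting the tautological bundle act on
the module, and their properties follow from one lemma of linear algebra.
The argument also applies to inseparable orbits.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{CFP}, Carlson, Friedlander and Pevtsova attached coherent sheaves to
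the modules for the restricted enveloping algebra $\fu(\fg)$ of a restricted
Lie algebra $\fg$. These sheaves live on the closed subvariety
$\bE(r,\fg)\subset\Grass(r,\fg)$ of \cite{CFP3}. Its points are the
$r$-dimensional \emph{elementary} subalgebras $\epsilon\subset\fg$, those on
which both the bracket and the $p$-th power map vanish. The case $r=1$ goes
back to \cite{FP}, and the case of an elementary $\fg$ to \cite{CFP2}.

Write $\epsilon^*M$ for the restriction of a $\fu(\fg)$-module $M$ to
$\epsilon$. The main result of \cite{CFP} has three parts. First, each locally
closed $X\subset\bE(r,\fg)$ carries coherent subsheaves $\cIm^{j,X}(M)$ and
$\cKer^{j,X}(M)$ of $M\otimes\cO_X$, functorial in $M$
\cite[Theorems 2.6, 2.10]{CFP}. Second, the image sheaf is a vector bundle with
fibers $\Rad^j(\epsilon^*M)$ on the locus where these spaces have maximal
dimension, and the kernel sheaf is a vector bundle with fibers
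$\Soc^j(\epsilon^*M)$ on the locus where these have minimal dimension
\cite[Theorem 3.2]{CFP}. Third, if $\fg=\Lie(G)$ and $M$ is a rational
$G$-module, then both sheaves are equivariant bundles on each orbit
$X=G\cdot\epsilon$. When the orbit map is separable, they are induced from the
modules $\Rad^j(\epsilon^*M)$ and $\Soc^j(\epsilon^*M)$ for the stabilizer
\cite[Theorems 4.1, 4.6]{CFP}. We prove all three parts.

The original proof constructs sheaves on a $\GL_r$-torsor over $X$, checks
their invariance, and descends them. A second construction on affine charts
gives access to the fibers. Local freeness is obtained as in \cite{CFP2}, by
one argument for images and another for kernels. On orbits, the proof uses
generic flatness and the equivalence between $H$-modules and equivariant
bundles on $G/H$.

Our proof needs none of these steps. The tautological bundle
$\gamma\subset\fg\otimes\cO_X$ is a sheaf of elementary subalgebras acting on
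$M\otimes\cO_X$, so the formulas for the radical and socle series define the
two sheaves directly on $X$. Completing a few sections to a basis shows that,
in constant rank, the image sheaf is the subbundle of all regular maps $s$
with $s(\epsilon)\in\Rad^j(\epsilon^*M)$. The dual basis takes care of
kernels. On an orbit, the substitution $f(g)=g^{-1}s(g\cdot\epsilon)$ turns
this description into the definition of the induced bundle.

Each ingredient has precedents. For $j=1$, the map we use is of the kind that
presents Steiner bundles on Grassmannians. See Bissinger and Farnsteiner
\cite{BF}, who work with Kronecker quivers and observe that their viewpoint
can be adapted to elementary abelian groups. Lemma~\ref{le:basis} is a form of
the classical constant rank principle. For $r=1$, Farnsteiner
\cite[\S 2.2]{Far} shows by means of minors that the images define a morphism
to a Grassmannian. The duality between radicals and socles appears in
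\cite[2.2]{CFP2}, and the substitution above is the usual trivialization of
the bundle induced from a $G$-module \cite[I.5]{Jan}. Our contribution is to
show that these elementary devices suffice for the whole theorem, for all $r$
and $j$.

Section~\ref{sec:sheaves} defines the sheaves and checks that they are those
of \cite{CFP}. Section~\ref{sec:bundles} proves local freeness and computes
the fibers. Section~\ref{sec:orbits} treats orbits, and
Section~\ref{sec:examples} revisits two examples. We neither use nor reprove
the separability criterion \cite[Theorem 4.7]{CFP}.

We work over an algebraically closed field $k$ of characteristic $p>0$. Lie
algebras and their modules are finite dimensional, and $M^\#$ is the dual of
$M$. Varieties and algebraic groups are reduced, varieties may be reducible,
and points are closed unless we say otherwise. For a finite dimensional vector
space $N$, we view sections of $N\otimes\cO_X$ as regular maps to $N$. A
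\emph{subbundle} of $N\otimes\cO_X$ is a subsheaf which is locally spanned by
part of a basis of $N\otimes\cO_X$. A subbundle and its quotient are locally
free, and evaluation of sections identifies each fiber of the subbundle with a
subspace of $N$.

\section{The sheaves $\cIm^{j,X}(M)$, $\cKer^{j,X}(M)$ and the tautological bundle}
\label{sec:sheaves}

Fix a $\fu(\fg)$-module $M$, integers $r,j\geq1$, and a locally closed
subvariety $X\subset\bE(r,\fg)$. For $\epsilon\in X$, the radical of
$\fu(\epsilon)\simeq k[t_1,\dots,t_r]/(t_1^p,\dots,t_r^p)$ is generated by
$\epsilon$. Hence
\begin{equation}\label{eq:radsoc}
\begin{aligned}
\Rad^j(\epsilon^*M)&=\operatorname{span}\{x_1\cdots x_jm : x_i\in\epsilon,\ m\in M\},\\
\Soc^j(\epsilon^*M)&=\{m\in M : x_1\cdots x_jm=0\text{ for all }x_i\in\epsilon\}.
\end{aligned}
\end{equation}

Let $\gamma\subset\fg\otimes\cO_X$ be the restriction to $X$ of the
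tautological subbundle on $\Grass(r,\fg)$. Its fiber at the point $\epsilon$
is the subspace $\epsilon$. A local section $\xi$ of $\gamma$ acts
$\cO_X$-linearly on $M\otimes\cO_X$ by
$(\xi s)(\epsilon)=\xi(\epsilon)s(\epsilon)$. These operators commute, since
they do so at every point.

\begin{defn}\label{defn:sheaves}
Consider the map
\[
\mu:\gamma^{\otimes j}\otimes M\to M\otimes\cO_X,\qquad
\xi_1\otimes\cdots\otimes\xi_j\otimes m\mapsto\xi_1\cdots\xi_jm,
\]
and its adjoint
$\mu':M\otimes\cO_X\to\cHom(\gamma^{\otimes j},M\otimes\cO_X)$. We set
\[
\cIm^{j,X}(M)=\im\mu,\qquad \cKer^{j,X}(M)=\ker\mu',\qquad
\cCoker^{j,X}(M)=\coker\mu.
\]
\end{defn}

These sheaves are coherent, functorial in $M$, and compatible with restriction
to open subsets of $X$.

Since $\fg$ acts on $M^\#$ by negative transposes, we have
\[
\langle\xi_j\cdots\xi_1\lambda,\,s\rangle
=(-1)^j\langle\lambda,\,\xi_1\cdots\xi_js\rangle
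\]
for $\lambda\in M^\#$ and local sections $s$ of $M\otimes\cO_X$. The same
identity holds at each point. Writing $\perp$ for annihilators, we obtain
\begin{equation}\label{eq:dual}
\cKer^{j,X}(M)=\cIm^{j,X}(M^\#)^\perp,\qquad
\Soc^j(\epsilon^*M)=\Rad^j(\epsilon^*M^\#)^\perp.
\end{equation}

The rest of this section only matches Definition~\ref{defn:sheaves} with the
definition in \cite{CFP}, which we now recall. Let $\pi:\wt X\to X$ be the
variety of ordered bases of the subalgebras $\epsilon\in X$, and let
$\Theta_i:\wt X\to\fg$ select the $i$-th basis vector. For a multi-index $a$,
put $\Theta^a=\Theta_1^{a_1}\cdots\Theta_r^{a_r}$, an operator on
$M\otimes\cO_{\wt X}$. The sheaves of \cite{CFP} are subsheaves of
$M\otimes\cO_X$, obtained by descent, whose pull-backs to $\wt X$ are
\begin{equation}\label{eq:theta}
\sum_{|a|=j}\im\Theta^a\qquad\text{and}\qquad\bigcap_{|a|=j}\ker\Theta^a.
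\end{equation}

\begin{prop}\label{prop:compare}
The sheaves $\cIm^{j,X}(M)$ and $\cKer^{j,X}(M)$ are the unique subsheaves of
$M\otimes\cO_X$ with pull-backs \eqref{eq:theta}. If $\gamma$ has a basis
$\theta_1,\dots,\theta_r$ over an open set $U$, then they are given on $U$ by
\eqref{eq:theta} with $\theta$ in place of $\Theta$.
\end{prop}

\begin{proof}
In the basis $\theta_1,\dots,\theta_r$, the components of $\mu$ and $\mu'$ are
the products $\theta_{i_1}\cdots\theta_{i_j}$. Up to repetition these are the
$\theta^a$ with $|a|=j$, which proves the second assertion.

Such a basis also identifies $\pi^{-1}(U)$ with $U\times\GL_r$. Thus $\pi$ is
flat, and $\pi^*$ preserves images and kernels. The same computation in the
basis $\Theta_1,\dots,\Theta_r$ of $\pi^*\gamma$ now gives \eqref{eq:theta}.
Uniqueness follows by pulling back along local sections of $\pi$.
\end{proof}

This contains \cite[Theorem 2.6]{CFP}. Taking for $\theta_i$ the columns of
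the normalized matrix on a standard chart of the Grassmannian gives
\cite[Theorem 2.10]{CFP}.

\section{Vector bundles associated to $\fu(\fg)$-modules}
\label{sec:bundles}

Let $Y$ be a variety, $N$ a vector space of dimension $n$, and
$\cF\subset N\otimes\cO_Y$ an $\cO_Y$-submodule. For $y\in Y$, we denote by
$\cF[y]\subset N$ the space of values at $y$ of the sections of $\cF$ defined
near $y$.

\begin{lemma}\label{le:basis}
For each $d$, the set $\{y:\dim\cF[y]\geq d\}$ is open. If $\dim\cF[y]=d$ for
all $y\in Y$, then $\cF$ is a subbundle with fibers $\cF[y]$, and for every
open $U\subset Y$
\[
\cF(U)=\{s:U\to N\text{ regular} : s(y)\in\cF[y]\text{ for all }y\in U\}.
\]
\end{lemma}

\begin{proof}
Suppose that $\dim\cF[y_0]\geq d$. Choose local sections $s_1,\dots,s_d$ of
$\cF$ with independent values at $y_0$, and constant sections
$s_{d+1},\dots,s_n$ completing these values to a basis of $N$. On a
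neighborhood $V$ of $y_0$ the determinant of $s_1,\dots,s_n$ does not vanish,
so these sections form a basis of $N\otimes\cO_V$. For $y\in V$, the vectors
$s_1(y),\dots,s_d(y)\in\cF[y]$ are then independent. This proves the first
assertion.

If the dimension is constantly $d$, these vectors span $\cF[y]$. Let
$s=\sum f_is_i$ be a section over an open subset of $V$ with $s(y)\in\cF[y]$
for all $y$. The functions $f_{d+1},\dots,f_n$ vanish at every point, so they
are zero because $Y$ is reduced. Thus $s$ is a combination of $s_1,\dots,s_d$,
and hence lies in $\cF$. This applies in particular to every local section of
$\cF$, so $\cF_{|V}$ is spanned by $s_1,\dots,s_d$.
\end{proof}

\begin{thm}\label{thm:bundle}
Let $M$ be a $\fu(\fg)$-module, let $X\subset\bE(r,\fg)$ be locally closed,
and let $j\geq1$.
\begin{enumerate}
\item If $\dim\Rad^j(\epsilon^*M)$ is constant on $X$, then $\cIm^{j,X}(M)$ is
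a subbundle of $M\otimes\cO_X$ with fiber $\Rad^j(\epsilon^*M)$ at each
$\epsilon\in X$.
\item If $\dim\Soc^j(\epsilon^*M)$ is constant on $X$, then $\cKer^{j,X}(M)$
is a subbundle of $M\otimes\cO_X$ with fiber $\Soc^j(\epsilon^*M)$ at each
$\epsilon\in X$.
\end{enumerate}
The fibers are identified as subspaces of $M$, hence naturally in $M$.
\end{thm}

\begin{proof}
The values at $\epsilon$ of the local sections of $\gamma$ are exactly the
elements of $\epsilon$. So for any $X$, \eqref{eq:radsoc} gives
\begin{equation}\label{eq:values}
\cIm^{j,X}(M)[\epsilon]=\Rad^j(\epsilon^*M).
\end{equation}
Now (1) follows from Lemma~\ref{le:basis}.

In case (2), \eqref{eq:dual} shows that (1) applies to $M^\#$. Locally, choose
a basis $s_1,\dots,s_n$ of $M^\#\otimes\cO_X$ whose first $d$ members span
$\cIm^{j,X}(M^\#)$. By \eqref{eq:dual}, the last $n-d$ members of the dual
basis span $\cKer^{j,X}(M)$, and their values at $\epsilon$ span
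$\Soc^j(\epsilon^*M)$.
\end{proof}

A module has \emph{constant $(r,j)$-radical rank} (resp.\ \emph{socle rank})
if $\dim\Rad^j(\epsilon^*M)$ (resp.\ $\dim\Soc^j(\epsilon^*M)$) is constant on
all of $\bE(r,\fg)$. The following is \cite[Theorem 3.2, Corollary 3.3]{CFP}.

\begin{cor}\label{cor:bundle}
Let $X\subset\bE(r,\fg)$ be the set on which $\dim\Rad^j(\epsilon^*M)$ is
maximal. Then $X$ is open, and
$\cIm^{j,X}(M)=\cIm^{j,\bE(r,\fg)}(M)_{|X}$ is a vector bundle with fibers
$\Rad^j(\epsilon^*M)$. The same holds for $\cKer^j$ and $\Soc^j$ on the set
where $\dim\Soc^j(\epsilon^*M)$ is minimal.

In particular, if $M$ has constant $(r,j)$-radical rank (resp.\ socle rank),
then its $j$-th image (resp.\ kernel) sheaf is a vector bundle on
$\bE(r,\fg)$.
\end{cor}

\begin{proof}
The first set is open by \eqref{eq:values} and Lemma~\ref{le:basis}. By
\eqref{eq:dual}, the second set is the first set for $M^\#$. Apply
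Theorem~\ref{thm:bundle}.
\end{proof}

\begin{remark}
The description of fibers in Theorem~\ref{thm:bundle} also holds at a
nonclosed point $\epsilon$ with residue field $K$. Indeed, the image of
$\mu\otimes K$ is $\Rad^j(\epsilon^*M_K)$, the fiber of a subbundle embeds in
$M_K$, and the dual basis argument is unchanged.

For arbitrary $X$, take an irreducible component and remove the other
components from it. By Lemma~\ref{le:basis}, the $j$-th radicals of $M$ and
$M^\#$ both have constant dimension on a dense open subset of what remains.
Applying the theorem there recovers the description of generic fibers in
\cite[Proposition 2.11]{CFP}.
\end{remark}

\begin{remark}
The hypotheses of the two cases cannot be interchanged. Let $\fg$ be
elementary of dimension $4$, let $L\subset\fg$ have dimension $2$, and take
$r=3$, $j=1$, $X=\bE(3,\fg)\simeq\bP^3$. Let $M=k\oplus\fg/L$, with action
$x(a,v)=(0,ax+L)$. Then $\Soc(\epsilon^*M)=\fg/L$ for all $\epsilon$. The
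inclusion $\cIm^{1,X}(M)\subset(\fg/L)\otimes\cO_X$ fails to be surjective
exactly along the line $\{\epsilon:L\subset\epsilon\}$. If $\cIm^{1,X}(M)$
were locally free, the determinant of this inclusion would have a nonempty
zero set of codimension $2$, which is impossible.
\end{remark}

\section{Vector bundles on $G$-orbits: identification}
\label{sec:orbits}

Let $G$ be an affine algebraic group, $\fg=\Lie(G)$, and $M$ a rational
$G$-module. We use only that $G$ acts rationally on $\fg$ by restricted
automorphisms and that the action map $\fg\otimes M\to M$ is a map of
$G$-modules. The results therefore also cover the setting of
\cite[Remark 6.4]{CFP}.

If $X$ is $G$-stable, then $\gamma\subset\fg\otimes\cO_X$ is a $G$-equivariant
subsheaf and $\mu$, $\mu'$ are equivariant maps. Hence $\cIm^{j,X}(M)$ and
$\cKer^{j,X}(M)$ are equivariant subsheaves of $M\otimes\cO_X$, as in
\cite[Corollary 2.7]{CFP}.

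We recall the definition of induced bundles from \cite[I.5]{Jan}. For a closed
subgroup scheme $H\subset G$, the quotient $\rho:G\to G/H$ is a surjective
morphism of varieties. The regular functions on an open set $U\subset G/H$ are
the $H$-invariant regular functions on $\rho^{-1}(U)$. For a rational
$H$-module $W$, the sheaf $\cL_{G/H}(W)$ of sections of $G\times^HW$ is given
by
\[
\cL_{G/H}(W)(U)=\{f:\rho^{-1}(U)\to W\text{ regular} : f(gh)=h^{-1}f(g)\}.
\]
Here the identity is required for points $g$ of $\rho^{-1}(U)$ and $h$ of $H$
with values in any commutative $k$-algebra. The group $G$ acts by
$(af)(g)=f(a^{-1}g)$.

\begin{thm}\label{thm:orbit}
Let $X=G\cdot\epsilon\subset\bE(r,\fg)$ and $j\geq1$. Let $H\subset G$ be any
closed subgroup scheme stabilizing $\epsilon$, and let $q:G/H\to X$ be induced
by the orbit map.
\begin{enumerate}
\item The sheaves $\cIm^{j,X}(M)$, $\cKer^{j,X}(M)$ and $\cCoker^{j,X}(M)$ are
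$G$-equivariant vector bundles. The fibers of the first two at $\epsilon$ are
the $H$-submodules $\Rad^j(\epsilon^*M)$ and $\Soc^j(\epsilon^*M)$ of $M$.
\item There is a $G$-equivariant isomorphism
$M\otimes\cO_{G/H}\simeq\cL_{G/H}(M)$ which restricts to isomorphisms of
subbundles
\begin{align*}
q^*\cIm^{j,X}(M)&\simeq\cL_{G/H}(\Rad^j(\epsilon^*M)),\\
q^*\cKer^{j,X}(M)&\simeq\cL_{G/H}(\Soc^j(\epsilon^*M)).
\end{align*}
\end{enumerate}
\end{thm}

\begin{proof}
Let $\cF$ be the image (resp.\ kernel) sheaf, and let $W$ be the $j$-th
radical (resp.\ socle) of $\epsilon^*M$. Then $W$ is an $H$-submodule of $M$,
being the image of the $H$-map $\epsilon^{\otimes j}\otimes M\to M$ (resp.\
the kernel of its adjoint). Since $g(xm)=(g\cdot x)(gm)$, the $j$-th radical
(resp.\ socle) of $(g\cdot\epsilon)^*M$ is $gW$. Its dimension does not depend
on $g$. By Theorem~\ref{thm:bundle}, the equivariant subsheaf
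$\cF\subset M\otimes\cO_X$ is a subbundle with fiber $gW$ at
$g\cdot\epsilon$. This proves (1).

It follows that $q^*\cF$ is a subbundle of $M\otimes\cO_{G/H}$ with fiber $gW$
at $gH$. By Lemma~\ref{le:basis}, its sections are the regular maps $s$ to $M$
satisfying $s(gH)\in gW$ at every point. The formulas
\[
f(g)=g^{-1}s(gH),\qquad s(gH)=gf(g)
\]
define mutually inverse $\cO_{G/H}$-linear maps between $M\otimes\cO_{G/H}$
and $\cL_{G/H}(M)$. The second formula makes sense because $g\mapsto gf(g)$ is
$H$-invariant. These maps carry the action $(as)(y)=a\,s(a^{-1}y)$ to the
action $(af)(g)=f(a^{-1}g)$. Finally, $s(gH)\in gW$ if and only if
$f(g)\in W$, which proves (2).
\end{proof}

\begin{cor}\label{cor:orbit}
If $q$ is an isomorphism, then as $G$-equivariant subbundles of
$M\otimes\cO_X$,
\[
\cIm^{j,X}(M)\simeq\cL_{G/H}(\Rad^j(\epsilon^*M)),\quad
\cKer^{j,X}(M)\simeq\cL_{G/H}(\Soc^j(\epsilon^*M)).
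\]
\end{cor}

With $H$ the reduced stabilizer of $\epsilon$, Theorem~\ref{thm:orbit}(1) and
Corollary~\ref{cor:orbit} are \cite[Theorems 4.1, 4.6]{CFP}. This completes
the proof of the three statements in the introduction.

\begin{remark}
An orbit of a smooth algebraic group is always isomorphic, via the orbit map,
to the quotient of the group by the scheme-theoretic stabilizer
\cite[Chapter 7]{Mil}. With this choice of $H$, Corollary~\ref{cor:orbit}
applies to every orbit, separable or not.
\end{remark}

\section{Vector bundles on $G$-orbits: examples}
\label{sec:examples}

Theorem~\ref{thm:bundle} can identify an orbit together with its bundles. The
first example is obtained in \cite[Proposition 5.1(1)]{CFP} for $p>2n-2$ by
way of a separability criterion. For the identification of orbits with
parabolic stabilizer in other reductive groups, see \cite[Theorem 4.9]{PS}.

\begin{ex}
Let $\dim V=n$ and $0<d<n$, with $p$ arbitrary. For $W\in\Grass(d,V)$, put
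\[
\epsilon_W=\{x\in\gl(V): xV\subset W,\ xW=0\}.
\]
The product of any two elements of $\epsilon_W$ is zero, so $\epsilon_W$ is
elementary. Let $\gamma_d$ be the tautological bundle on $\Grass(d,V)$. The
spaces $\epsilon_W$ are the fibers of the subbundle
$\cHom((V\otimes\cO)/\gamma_d,\gamma_d)$ of $\gl(V)\otimes\cO$. Thus
$W\mapsto\epsilon_W$ is a morphism onto a $\GL(V)$-orbit
$X\subset\bE(d(n-d),\gl(V))$.

We have $\Rad(\epsilon_W^*V)=\Soc(\epsilon_W^*V)=W$. By
Theorem~\ref{thm:bundle}, $\cIm^{1,X}(V)$ is a subbundle of $V\otimes\cO_X$ of
rank $d$, and its classifying morphism $X\to\Grass(d,V)$ is inverse to
$W\mapsto\epsilon_W$. Hence
\[
X\simeq\Grass(d,V),\qquad \cIm^{1,X}(V)=\cKer^{1,X}(V)\simeq\gamma_d.
\]
\end{ex}

\begin{ex}
Let $W$ be a rational $G$-module, viewed as an elementary Lie algebra, and let
$\fg=W\rtimes\Lie(G)$. For $1\leq j\leq p-1$, the space
$N=S^*(W)/S^{\geq j+1}(W)$ is a $\fu(\fg)$-module on which $W$ acts by
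multiplication and $\Lie(G)$ by derivations. On any locally closed
$X\subset\Grass(r,W)\subset\bE(r,\fg)$, the image of $\mu$ is that of the
multiplication map $\gamma^{\otimes j}\to S^j(W)\otimes\cO_X$. Therefore
\[
\cIm^{j,X}(N)=S^j(\gamma),
\]
equivariantly if $X$ is $G$-stable. For an orbit $X$, this is
\cite[Theorem 6.9(1)]{CFP} without its separability hypothesis.
\end{ex}

\end{document}
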